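\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\db}{\bar\partial}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{es}[teo]{Example}

\title{An asymptotic existence theorem on multicones for partial differential equations with parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

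\begin{document}
\maketitle

\begin{abstract}
The purpose of this paper is to prove that formal perturbation series of analytic partial differential equations are asymptotic to true solutions. The system is arbitrary: it may be nonlinear or overdetermined, and it may degenerate in any way when the parameter tends to zero. No growth condition is imposed on the series. The true solutions are holomorphic on the product of a sector in the parameter and a fixed neighborhood of any point outside a hypersurface. With several parameters the same holds on the multicones of a finite fan, although it fails on polysectors. We also obtain a vanishing theorem for coherent relative $\D$-modules and a Gevrey approximation theorem.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Honda and Prelli extended, in \cite{HP13} and \cite{HP}, Majima's theory of asymptotic expansions \cite{Ma84} from polysectors to multicones. For non-degenerate actions they proved a Borel--Ritt theorem: every consistent family of coefficients is locally the expansion of a holomorphic function. The applications they have in view are to differential equations, where one needs more. If the formal datum satisfies a system of equations, can the function be chosen to satisfy it too? A positive answer is called an asymptotic existence theorem.

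Such theorems are classical for ordinary differential equations, both for expansions in the independent variable \cite{RS} and for expansions in a parameter (\cite{Si58}, \cite{Wa}, \cite{CRSS}). They are also known for integrable connections (\cite{Ma84}, \cite{Sa}). For partial differential equations, the results known to us concern special classes. \=Ouchi \cite{Ou} realizes Gevrey formal solutions of a scalar nonlinear equation under additional conditions on the equation, and Borel--Laplace methods have been applied to many particular singular perturbation problems (see, for example, \cite{LM} and \cite{KM}). The existence theorems of Riquier \cite{Ri} and Malgrange \cite{Mal} do apply to general analytic systems. However, they give no control on a fixed domain when the system degenerates. Already for $\ep u'=u-f(x)$, the Cauchy problem multiplies an error by $e^{x/\ep}$, which destroys any information of the form $O(\ep^\infty)$.

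Our main result, Theorem \ref{teo:main}, is an asymptotic existence theorem for all analytic systems
\[
F(\ep,x,(\partial_x^\alpha u)_{|\alpha|\le k})=0
\]
depending on parameters $\ep$. For one parameter it says that every formal solution $\sum_k \ep^ku_k(x)$ is the expansion of a true solution on a sector of any prescribed direction, for $x$ in a fixed neighborhood of any point outside a hypersurface. We assume no involutivity, no invertibility of a linearization and no Gevrey estimate. For several parameters the statement is false on Majima's polysectors, and it can fail at every point and in every direction. It becomes true on the multicones of \cite{HP} attached to a finite fan. So these multicones are needed even when the formal solution is given along a normal crossing divisor. The theorem does not cover equations containing derivatives with respect to $\ep$.

The proof improves the error of an approximate solution in finitely many stages. In Section \ref{sec:alg} we linearize all the equations satisfied by the formal solution, and we let the weight of $\partial_x$, compared with that of $\ep$, run from $0$ to $\infty$. Finitely many systems of leading derivatives cover this range. In Section \ref{sec:an} we solve, for each of them, a problem truncated at the largest degree for which these derivatives remain dominant. This gives an exponentially small error, which is just small enough to start the next stage. At the last stage the degree is unrestricted and the solution is exact.

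Several ingredients are taken from earlier work. Leading derivatives and weighted majorants go back to Riquier. The algebraic part is a variant of Gr\"obner fans for differential operators \cite{ACG} and of Gr\"obner bases over valued fields \cite{CM}, and it uses Sikora's compactness argument \cite{Sik}. Truncation at the least term, and passing the slopes of a Newton polygon one after the other, are familiar ideas for a single equation (see \cite{RS} and \cite{Ou}).

In Section \ref{sec:app} we apply the construction to relative $\D$-modules, to Gevrey approximation and to smooth families of real solutions. Examples are given in Section \ref{sec:ex}; they show that neither the hypersurface nor the fan can be removed. An Appendix contains the $\db$-lemma used in the proof.

\section{Multi-asymptotic solutions}\label{sec:st}

In this section we fix the notation and state the main theorem. We refer to \cite{HP} for the general theory of multicones.

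\subsection{Formal functions and multicones}

Let $\ep=(\ep_1,\dots,\ep_\ell)$ and $x=(x_1,\dots,x_n)$ be complex variables, and let $U\subset\CC^n$ be an open polydisc. We write $\partial_i=\partial/\partial x_i$, $\N=\{0,1,\dots\}$ and $\Pi=\ep_1\cdots\ep_\ell$.

\begin{df}
A formal function is a series $\hat f=\sum_{k\ge0}\Pi^kf_k(\ep,x)$ in which all the $f_k$ are holomorphic on one neighborhood of $\{0\}\times\overline U$. We identify it with its Taylor series in $\OO(U)[[\ep]]$.
\end{df}

Thus $\hat f$ is a section of the formal completion along $\{\Pi=0\}$. For $\ell=1$ it is just a power series in $\ep$ with coefficients holomorphic on a neighborhood of $\overline U$.

Let $A=(a_{jk})$ be an $\ell\times\ell$ matrix with entries in $\N$ and $\det A\ne0$. We substitute
\[
\ep_k=\prod_jt_j^{a_{jk}},\qquad\text{so that}\quad \ep^\gamma=t^{A\gamma}.
\]
For $\theta\in\R^\ell$ and small $\delta>0$ set
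\[
S=\{t\in\CC^\ell;\ 0<|t_j|<\delta,\ |\arg t_j-\theta_j|<\delta\ \ (1\le j\le \ell)\},\qquad \tau=|t_1\cdots t_\ell|.
\]
The map $t\mapsto\ep$ is injective on $S$. When $\delta$ varies, its images form a family equivalent to that of the multicones associated with $A$ in \cite[\S3.1]{HP}. The identity matrix gives Majima's polysectors. Note that $|\Pi|$ lies between two positive powers of $\tau$.

Let $V\Subset U$ be a polydisc centered at a point $x_0$. \emph{Shrinking} will mean decreasing $\delta$ and the radii of $V$.

\begin{df}
A function $f$ on $S\times V$ is flat, written $f=O(\tau^\infty)$, if $|f|\le C_N\tau^N$ for every $N$. We write $f\sim\hat f$ if $f$ is holomorphic and $|f-\sum_{k<N}\Pi^kf_k|\le C_N|\Pi|^N$ for every $N$.
\end{df}

By Cauchy's and Taylor's formulas, the relation $\sim$ is compatible, after shrinking, with $\partial_i$ and with substitution into holomorphic functions. If $f\sim\hat f$, then $f$ is multi-asymptotically developable in the sense of \cite[\S3.4]{HP}, since all its derivatives are bounded on smaller multicones.

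\begin{lem}\label{lem:BR}
Let $\hat f$ be a formal function.
\begin{enumerate}
\item After shrinking there exists $f\sim\hat f$.
\item If $f\sim\hat f$ and $\hat f(\cdot,x_0)\ne0$, then $f(\cdot,x_0)$ is not flat, however small $\delta$ is.
\end{enumerate}
\end{lem}
\begin{proof}
Let $|\zeta|=1$ be such that $\zeta/\Pi>0$ when $\arg t=\theta$. The usual sum
\[
f=f_0+\sum_{k\ge1}\Pi^kf_k\,(1-e^{-c_k\zeta/\Pi}),\qquad c_k=1/\max(1,\sup|f_k|),
\]
proves 1. For 2, restrict $f$ to the curve $t_j=e^{\sqrt{-1}\theta_j}s^{w_j}$, where the $w_j>0$ are linearly independent over $\Q$. Distinct monomials $\ep^\gamma$ have distinct orders in $s$. Hence $|f|$ is asymptotic to a positive multiple of a power of $s$.
\end{proof}

\subsection{The existence theorem}

Let $\hat u=(\hat u^1,\dots,\hat u^m)$ be a vector of formal functions and set $\bar u=\hat u|_{\ep=0}$. Consider finitely many equations
\begin{equation}\label{eq:sys}
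F_i\bigl(\ep,x,(\partial^\alpha u)_{|\alpha|\le k}\bigr)=0,
\end{equation}
where the $F_i$ are holomorphic near $\{(0,x,(\partial^\alpha\bar u(x))_{|\alpha|\le k});\,x\in\overline U\}$. We call $\hat u$ a formal solution if its substitution into each $F_i$ gives the zero series.

A \emph{fan} is a finite subdivision of $\R_{\ge0}^\ell$ into rational polyhedral cones. We say that $A$ is \emph{adapted} to the fan if all its rows lie in one of the cones.

\begin{teo}\label{teo:main}
Let $\hat u$ be a formal solution of \eqref{eq:sys}. Then there exist a fan and a non-zero function $h\in\OO(U)$ with the following property. For every adapted matrix $A$, every $\theta\in\R^\ell$ and every $x_0\in U$ with $h(x_0)\neq0$, there exist $\delta>0$, a polydisc $V$ centered at $x_0$, and a holomorphic solution $u$ of \eqref{eq:sys} on $S\times V$ such that $u\sim\hat u$.
\end{teo}

The proof occupies Sections \ref{sec:alg} and \ref{sec:an}. For $\ell=1$ the fan is trivial, and we get the following statement.

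\begin{cor}
Let $\ell=1$ and let $\sum_k\ep^ku_k(x)$ be a formal solution of \eqref{eq:sys}. For every $x_0\in U$ outside a proper analytic subset and every direction, there exist a sector $S$ in this direction, a neighborhood $V$ of $x_0$, and a holomorphic solution $u$ on $S\times V$ such that
\[
\sup_{x\in V}\Bigl|u(\ep,x)-\sum_{k<N}\ep^ku_k(x)\Bigr|\le C_N|\ep|^N\qquad(\ep\in S,\ N\in\N).
\]
\end{cor}

\begin{oss}
Suppose that a formal solution is given only as a power series in $\ep_1,\dots,\ep_\ell$, with coefficients holomorphic on a neighborhood of $\overline U$. A monomial substitution whose matrix has positive entries turns it into a formal function. So the theorem applies to such series as well, on a subdivision of any rational simplicial cone generated by vectors with positive entries.
\end{oss}

\section{The equations satisfied by a formal solution}\label{sec:alg}

In this section we construct the fan and the function $h$. We take the functions $\partial^\alpha(u-\bar u)$, $|\alpha|\le k$, as new unknowns and add the first order equations which relate them. So we may assume from now on that $\bar u=0$, and that the $F_i$ are holomorphic in $(\ep,x,u)$ and polynomial in the first derivatives.

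\subsection{Linearization}

For $\nu=(c,\alpha)\in\{1,\dots,m\}\times\N^n$ set $|\nu|=|\alpha|$, $\nu+\beta=(c,\alpha+\beta)$ and $u_\nu=\partial^\alpha u^c$. Let $I_d=\{\nu;\,|\nu|\le d\}$, and let $1_i$ be the $i$-th unit vector of $\N^n$.

Let $R_0$ be the ring of germs of holomorphic functions of $(\ep,x,u)$ along $\{0\}\times\overline U\times\{0\}$. Regarding the $u_\nu$ as indeterminates, set $R_d=R_0[u_\nu;\,1\le|\nu|\le d]$. We denote by $D_i:R_d\to R_{d+1}$ the total derivatives, and by $G[u]$ the result of substituting $u$ and its derivatives into $G$. Define the prime ideals
\[
\pp_d=\{G\in R_d;\ G[\hat u]=0\}.
\]
Then $F_i\in\pp_1$ and $D_i\pp_d\subset\pp_{d+1}$.

Let $\KK$ be the fraction field of $\OO(U)[[\ep]]$, and let $\kappa_d\subset\KK$ be that of $R_d/\pp_d$. Let $(\ee_\nu)$ be the standard basis of $\KK^{I_d}$, and set $\partial_i(a\ee_\nu)=(\partial_ia)\ee_\nu+a\ee_{\nu+1_i}$. The linearization of $G\in R_d$ is
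\[
L(G)=\sum_{\nu\in I_d}\frac{\partial G}{\partial u_\nu}[\hat u]\,\ee_\nu ,
\]
and $L(D_iG)=\partial_iL(G)$. Let $\NN_d$ be the $\KK$-span of $L(\pp_d)$. Since $L(aG)=a[\hat u]L(G)$ for $G\in\pp_d$, every vector in the $\kappa_d$-span of $L(\pp_d)$ is a multiple of a single $L(G)$.

We use two known results. First, $R_0$ is noetherian by Frisch's theorem \cite{Fr}. The maximal ideal of a point $(0,x_0,0)$ is generated by the coordinates centered at that point, so the localization of $R_d$ there is regular. Second, we use the Jacobian criterion \cite[Theorem 30.8]{Mat} in the following form. Let $B$ be a regular local $\CC$-algebra with residue field $\CC$, having $\CC$-derivations dual to a regular system of parameters. Then, for every prime ideal $P$ of $B$, the Jacobian matrix of $P$ has rank $\operatorname{ht}P$ modulo $P$.

\begin{lem}\label{lem:lin}
We have the following.
\begin{enumerate}
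\item $\partial_i\NN_d\subset\NN_{d+1}$ and $\NN_{d+1}\cap\KK^{I_d}=\NN_d$.
\item $\dim\NN_d=\operatorname{ht}\pp_d$.
\item Let $x_0\in U$ and let $E\subset I_d$ have $\dim\NN_d$ elements. Let $W_\nu\in\pp_d$ $(\nu\in E)$ be such that $\det(\partial W_{\nu'}/\partial u_\nu)_{\nu,\nu'\in E}[\hat u](\cdot,x_0)\ne0$. Then for every $G\in\pp_d$ there exists $a\in R_d$ such that $a[\hat u](\cdot,x_0)\ne0$ and $aG$ belongs to the ideal generated by the $W_\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The inclusions $\partial_i\NN_d\subset\NN_{d+1}$ and $\NN_d\subset\NN_{d+1}$ are clear. Let $\phi\in\KK^{I_d}$ be orthogonal to $\NN_d$. The derivation $G\mapsto\sum\phi_\nu(\partial G/\partial u_\nu)[\hat u]$ kills $\pp_d$, so it induces a derivation $\kappa_d\to\KK$. In characteristic zero it extends to $\kappa_{d+1}$. For $|\nu|=d+1$, let $\phi_\nu$ be its value on $\hat u_\nu$. As $R_{d+1}$ is a polynomial ring over $R_d$, the chain rule shows that the extended vector $\phi$ is orthogonal to $\NN_{d+1}$. Hence $\NN_{d+1}\cap\KK^{I_d}$ is orthogonal to every such $\phi$, and it is contained in $\NN_d$.

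2. By the Jacobian criterion, the Jacobian matrix of $\pp_d$ with respect to all the variables $(\ep,x,u_\nu)$, evaluated at $\hat u$, has rank $\operatorname{ht}\pp_d$. Differentiating the identities $G[\hat u]=0$, we see that the columns corresponding to $\ep$ and $x$ are $\KK$-linear combinations of the others.

3. The ideal $\mathfrak q=\{a;\,a[\hat u](\cdot,x_0)=0\}$ is prime. It contains $\pp_d$ and is contained in the maximal ideal of $(0,x_0,0)$. By the hypothesis on the determinant, the $W_\nu$ are part of a regular system of parameters of the regular local ring $(R_d)_{\mathfrak q}$. So they generate a prime ideal of height $\#E$. This ideal is contained in $\pp_d(R_d)_{\mathfrak q}$, which has the same height by 2. Hence the two are equal.
\end{proof}

\subsection{Stages}

A \emph{monomial order} is a total order $\prec$ on the group $\Q^\ell$ for which the unit vectors are positive. Fix one. For a non-zero $a\in\OO(U)[[\ep]]$, let $v(a)$ be the least exponent occurring in $a$; it exists by Dickson's lemma. Then $v$ extends to a valuation of $\KK$, and $v(\partial_ia)\succeq v(a)$.

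We also fix real numbers $\omega_c$ and $\omega'_i$, linearly independent over $\Q$, and we set $\omega(c,\alpha)=\omega_c+\sum_i\omega'_i\alpha_i$. This function is injective.

\begin{df}
Let $0\preceq b\prec b'$ in $\Q^\ell$. A stage from $b$ to $b'$ consists of an integer $q\ge1$, a set $E\subset I_q$ and elements $G_\mu\in\pp_q$ $(\mu\in E)$ which satisfy the conditions below. We write $L(G_\mu)=\sum_\nu a_{\mu\nu}\ee_\nu$.
\begin{enumerate}
\item[S1.] We have $a_{\mu\mu}\ne0$, and for $a_{\mu\nu}\ne0$
\[
v(a_{\mu\nu})-v(a_{\mu\mu})\succeq(|\nu|-|\mu|)\,s\qquad(s=b,\ b').
\]
If $\nu\ne\mu$, $|\nu|=|\mu|$ and $v(a_{\mu\nu})=v(a_{\mu\mu})$, then $\omega(\nu)<\omega(\mu)$.
\item[S2.] For every $d\ge q$ the set $E_d=\{\mu+\beta;\,\mu\in E,\ |\beta|\le d-q\}$ has $\dim\NN_d$ elements.
\end{enumerate}
The stage is said to be final if in addition
\begin{enumerate}
\item[S3.] $\mu+1_i\in E$ for all $i$ and all $\mu\in E$ with $|\mu|<q$.
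\end{enumerate}
\end{df}

A stage from $b$ to $b'$ is also a stage for every subinterval.

\begin{prop}\label{prop:stages}
For every monomial order there exist $0=b_0\prec b_1\prec\dots\prec b_{J+1}$ with $J\ge1$, and a stage from $b_j$ to $b_{j+1}$ for each $j\le J$, the last one being final.
\end{prop}
\begin{proof}
Let $\mathcal C$ consist of the $b\preceq0$ and of the $b\succ0$ which can be reached from $0$ by a finite chain of stages. It is an initial segment of $\Q^\ell$. Extend the order to the group $\Q^\ell\oplus\Q\sigma$ by placing $\sigma$ above $\mathcal C$ and below its complement. Order the non-zero terms $a\ee_\nu$ lexicographically by the pair
\[
\bigl(|\nu|\sigma-v(a),\ \omega(\nu)\bigr).
\]
The \emph{leading index} of a non-zero vector is the index of its largest term. It is unchanged by scalar multiplication.

A vector space over a subfield of $\KK$, consisting of vectors with entries in this subfield, has as many leading indices as its dimension. Indeed, vectors with distinct leading indices are independent by the ultrametric inequality, and the projection onto the coordinates with leading indices is injective. Hence the set $E^d$ of leading indices of $\NN_d$ has $\dim\NN_d$ elements. The $\kappa_d$-span of $L(\pp_d)$ has the same dimension, so it has the same leading indices. Therefore each $\mu\in E^d$ is the leading index of some $L(G)$ with $G\in\pp_d$.

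Since $\sigma\succ0$ and $v(\partial_ia)\succeq v(a)$, the operator $\partial_i$ adds $1_i$ to the leading index. Thus $E^d$ and $E^d+1_i$ are contained in $E^{d+1}$. This means that the set of all $(\nu,d-|\nu|)$ with $\nu\in E^d$, $d\in\N$, is stable under addition of $\N^{n+1}$. By Dickson's lemma there is $q\ge1$ such that $E=E^q$ satisfies $E^d=E_d$ for all $d\ge q$. This is S2.

For $\mu\in E$ choose $G_\mu\in\pp_q$ such that $L(G_\mu)$ has leading index $\mu$. The part of S1 concerning $|\nu|=|\mu|$ holds by the definition of the order. For $|\nu|\ne|\mu|$ and $a_{\mu\nu}\neq0$, consider the quotient
\[
\frac{v(a_{\mu\nu})-v(a_{\mu\mu})}{|\nu|-|\mu|}.
\]
It is smaller than $\sigma$ if $|\nu|<|\mu|$, and larger than $\sigma$ if $|\nu|>|\mu|$. Let $b\in\mathcal C$ be the largest of $0$ and the quotients of the first kind. If $\mathcal C\ne\Q^\ell$, we can choose $b'\notin\mathcal C$ not exceeding any quotient of the second kind. We then have a stage from $b$ to $b'$, so $b'\in\mathcal C$, a contradiction.

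Hence $\mathcal C=\Q^\ell$, there are no quotients of the second kind, and we have a stage from $b$ to any $b'\succ b$. If $|\mu|<q$, then $L(G_\mu)\in\NN_{q-1}$ by Lemma \ref{lem:lin}. So $\partial_iL(G_\mu)\in\NN_q$, which gives S3. We add this stage to a chain from $0$ to $b$. If necessary we split it into two, to get $J\ge1$.
\end{proof}

\subsection{The fan}\label{ss:fan}

For each monomial order choose a chain as in Proposition \ref{prop:stages}. Let $P(\prec)$ be the finite set of the non-zero vectors in the following list, taken over all the stages of the chain and all $a_{\mu\nu}\ne0$:
\begin{itemize}
\item $b_{j+1}-b_j$;
\item $v(a_{\mu\nu})-v(a_{\mu\mu})-(|\nu|-|\mu|)s$, for $s=b_j$ and $s=b_{j+1}$;
\item $\gamma-v(a_{\mu\nu})$, where $\gamma$ is an exponent of $a_{\mu\nu}$ which is minimal for the componentwise order.
\end{itemize}
All these vectors are $\succ0$.

The monomial orders form a closed subset of the compact space $\{\pm1\}^{\Q^\ell\setminus\{0\}}$. Those for which the elements of a given $P(\prec)$ are positive form a neighborhood of $\prec$. Choose a finite subcovering, given by orders $\prec_1,\dots,\prec_e$. Our fan is the subdivision of $\R^\ell_{\ge0}$ by the hyperplanes $g^\perp$, $g\in\bigcup_i P(\prec_i)$. Let $h_{\mu\nu}(x)$ be the coefficient of $\ep^{v(a_{\mu\nu})}$ in $a_{\mu\nu}$. We take for $h$ the product of all the $h_{\mu\mu}$ occurring in these $e$ chains.

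Let $A$ be adapted to the fan. Comparing the vectors $A\gamma$ lexicographically defines a monomial order, for which some $P(\prec_i)$ consists of positive elements. For $g\in P(\prec_i)$ the non-zero entries of $Ag$ all have the same sign, so they are positive. Hence
\begin{equation}\label{eq:P}
|\ep^g|\to0\quad\text{as }t\to0\qquad(g\in P(\prec_i)).
\end{equation}
We use the chain of $\prec_i$ in what follows. Let $Y_j$ be the function $\ep^{-b_j}$ on $S$, multiplied by a constant of modulus one so as to be positive for $\arg t=\theta$. After shrinking we have
\begin{equation}\label{eq:Y}
Y_0=1,\qquad |Y_{j+1}/Y_j|\to\infty,\qquad 1\le|Y_j|\le\tau^{-C},\qquad \operatorname{Re}Y_j\ge|Y_j|/2 .
\end{equation}

Let $u\sim\hat u$. If $a_{\mu\nu}=0$, then $(\partial G_\mu/\partial u_\nu)[u]$ is flat. Otherwise
\begin{equation}\label{eq:lead}
\frac{\partial G_\mu}{\partial u_\nu}[u]=\ep^{v(a_{\mu\nu})}\bigl(h_{\mu\nu}(x)+o(1)\bigr)\qquad(t\to0),
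\end{equation}
uniformly in $x$. Indeed, the left-hand side differs by $O(|\Pi|^N)$ from a partial sum of $a_{\mu\nu}$. For large $N$ this partial sum is a combination, with holomorphic coefficients, of the monomials $\ep^\gamma$ with minimal exponents, and \eqref{eq:P} applies.

\section{Construction of the solution}\label{sec:an}

In this section we prove Theorem \ref{teo:main}. Fix an adapted $A$, a direction $\theta$ and a point $x_0$ with $h(x_0)\ne0$. By a translation we assume $x_0=0$, and we set $\Delta_r=\{x;\,|x_i|<r\text{ for all }i\}$. Let $\mathcal G$ be the finite set consisting of the $F_i$ and of the $G_\mu$ of all the stages of the chain. Consider the following condition on a function $u$.
\begin{enumerate}
\item[(H$_j$)] On some $S\times V$ we have $u\sim\hat u$, and there is $c>0$ such that $G[u]=e^{-c|Y_j|}O(\tau^\infty)$ for all $G\in\mathcal G$.
\end{enumerate}
Any $u\sim\hat u$ satisfies (H$_0$), and one exists by Lemma \ref{lem:BR}. So the theorem follows by applying the next proposition $J+1$ times.

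\begin{prop}\label{prop:step}
Let $u$ satisfy {\rm(H$_j$)}. After shrinking, there is a flat holomorphic function $\ph$ such that $u+\ph$ satisfies {\rm(H$_{j+1}$)} if $j<J$, and $G[u+\ph]=0$ for all $G\in\mathcal G$ if $j=J$.
\end{prop}

We prove the proposition in several steps. Throughout, $(q,E,(G_\mu))$ is the stage from $b_j$ to $b_{j+1}$.

\subsection{Normalization}\label{ss:norm}

Set $\widetilde G_\mu=G_\mu/(h_{\mu\mu}(0)\ep^{v(a_{\mu\mu})})$ and write
\begin{equation}\label{eq:exp}
\widetilde G_\mu[u+\ph]=\widetilde G_\mu[u]+\ph_\mu+\sum_{\nu\in I_q}B_{\mu\nu}\ph_\nu+Q_\mu\bigl(t,x,(\ph_\nu)_{\nu\in I_q}\bigr),
\end{equation}
where $Q_\mu(t,x,y)$ vanishes to second order at $y=0$. Set $\eta=2^{-n-2}(\#I_q)^{-2}$. We claim that, after a diagonal linear change of $x$ and $u$, there exist $r_0\in(0,1]$ and $K\ge1$ such that on $S\times\Delta_{r_0}$, with $S$ small,
\begin{equation}\label{eq:B}
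|B_{\mu\nu}|\le
\begin{cases}
\eta\,(K|Y_j|)^{|\mu|-|\nu|}&\text{if }|\nu|\le|\mu|,\\
\eta\,(|Y_{j+1}|/K)^{|\mu|-|\nu|}&\text{if }|\nu|>|\mu|.
\end{cases}
\end{equation}

Indeed, the substitution $x_i\mapsto M^{-\omega'_i}x_i$, $u^c\mapsto M^{\omega_c}u^c$ multiplies $h_{\mu\nu}/h_{\mu\mu}$ by $M^{\omega(\nu)-\omega(\mu)}$. Let $|\nu|=|\mu|$. By S1, \eqref{eq:P} and \eqref{eq:lead}, the limit of $B_{\mu\nu}$ as $t\to0$ is one of the following: zero; $h_{\mu\mu}(x)/h_{\mu\mu}(0)-1$; or $h_{\mu\nu}(x)/h_{\mu\mu}(0)$ with $\omega(\nu)<\omega(\mu)$. We make these limits smaller than $\eta/2$ by choosing first $M$ large and then $r_0$ small. For $|\nu|\ne|\mu|$ the same three statements give \eqref{eq:B} with a large $K$.

We also take $r_0$ so small that the $Q_\mu$ are holomorphic and $O(\tau^{-C})$ for $x\in\Delta_{r_0}$ and $|y_\nu|<r_0$. Only now do we choose $r>0$, subject to
\begin{equation}\label{eq:r}
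r\le r_0/4,\qquad 6Kr\le c .
\end{equation}

For every $\nu\in\bigcup_dE_d$ choose a decomposition $\nu=\mu+\beta$ with $\mu\in E$ and $|\beta|$ minimal. We call $(\mu,\beta)$ the \emph{selected pair} of $\nu$. Then $\nu\in E_d$ if and only if $|\beta|\le d-q$. If $j=J$, condition S3 shows that every selected pair has $|\mu|=q$ or $\beta=0$.

Let $X_d$ be the space of polynomial vectors $\ph(x)$ such that $\ph_\nu(0)=0$ for $\nu\notin E_d$. For a family $g=(g_\mu)_{\mu\in E}$ of power series in $x$, define $T_dg\in X_d$ by
\[
(T_dg)_\nu(0)=\partial^\beta g_\mu(0)\qquad(\nu\in E_d\text{ with selected pair }(\mu,\beta)).
\]
For $\ph\in X_d$ we have $T_d((\ph_\mu)_{\mu\in E})=\ph$.

\subsection{A family of norms}

For a fixed $t\in S$ set
\[
\Lambda=K|Y_j|+\frac qr,\qquad \lambda_k=\max\Bigl(\Lambda,\frac{k-q}r\Bigr),\qquad p_k=\frac1{\lambda_1\cdots\lambda_k},\qquad p_0=1 .
\]
For a vector $\ph$ and a scalar $f$ define
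\[
\|\ph\|=\sum_\nu p_{|\nu|}|\ph_\nu(0)|,\qquad [f]=\sum_\beta\frac{r^{|\beta|}}{|\beta|!}\,|\partial^\beta f(0)| .
\]
The second is a Banach algebra norm, since $\binom{\alpha+\beta}{\alpha}\le\binom{|\alpha|+|\beta|}{|\alpha|}$. It satisfies
\begin{equation}\label{eq:sup}
\sup_{\Delta_{r/n}}|f|\le[f]\le2^n\sup_{\Delta_{r_0}}|f| .
\end{equation}
We denote by $\|\cdot\|'$ and $[\,\cdot\,]'$ the norms obtained by replacing $(r,\Lambda)$ with $(r/2,2\Lambda)$. This replaces $\lambda_k$ with $2\lambda_k$ and $p_k$ with $2^{-k}p_k$.

By \eqref{eq:Y} we may shrink $S$ so that $2K\Lambda\le|Y_{j+1}|$. For $d\ge q$ set
\[
S_d=\{t\in S;\ 2Kd<r|Y_{j+1}|\}\quad\text{if }j<J,\qquad S_d=S\quad\text{if }j=J .
\]
The set $S_d$ is convex in the coordinates $\log t$, and it contains all small $t\in S$. If $t\in S_d$ and $(\mu,\beta)$ is the selected pair of an index in $E_d$, then
\begin{equation}\label{eq:top}
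|\mu|<q\ \Longrightarrow\ 2\lambda_{q+|\beta|}\le|Y_{j+1}|/K .
\end{equation}
For $j=J$ this holds for all $d$, because $\beta=0$ in this case.

\begin{lem}\label{lem:est}
Let $t\in S_d$ and $\ph\in X_d$, and write $B\ph=(\sum_\nu B_{\mu\nu}\ph_\nu)_{\mu\in E}$. The following estimates hold, and so do their analogues for the primed norms.
\begin{enumerate}
\item $\|T_d(B\ph)\|\le\frac14\|\ph\|$.
\item $[\ph_\nu]\le\Lambda^qe^{r\Lambda}\|\ph\|$ for $\nu\in I_q$.
\item $\|T_dg\|\le|Y_{j+1}|^q\sum_\mu[g_\mu]$.
\end{enumerate}
\end{lem}
\begin{proof}
We use only \eqref{eq:B}, the inequalities $r\le r_0/4$, $\Lambda\ge K|Y_j|$ and $r\Lambda\ge q$, and \eqref{eq:top} without the factor $2$. So the same proof applies to the primed norms.

1. Fix $\mu$ and $\nu$, and let $(\mu,\beta)$ be the selected pair of an index in $E_d$. By Leibniz's formula and Cauchy's inequalities,
\[
|\partial^\beta(B_{\mu\nu}\ph_\nu)(0)|\le\sup_{\Delta_{r_0}}|B_{\mu\nu}|\sum_{\alpha+\gamma=\beta}\frac{|\beta|!}{|\alpha|!}\,r_0^{-|\gamma|}\,|\ph_{\nu+\alpha}(0)| ,
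\]
where we used $\beta!/\alpha!\le|\beta|!/|\alpha|!$. Since $2\lambda_k\ge\Lambda+(k-q)/r\ge k/r$, we have
\[
\frac{|\beta|!}{|\alpha|!}\,p_{|\mu|+|\beta|}\le(2r)^{|\gamma|}p_{|\mu|+|\alpha|}.
\]
Moreover
\[
p_{|\mu|+|\alpha|}\sup_{\Delta_{r_0}}|B_{\mu\nu}|\le\eta\,p_{|\nu|+|\alpha|}.
\]
For $|\nu|\le|\mu|$ this follows from \eqref{eq:B} and $\lambda_k\ge K|Y_j|$. For $|\nu|>|\mu|$ it follows from \eqref{eq:B} and \eqref{eq:top}, since $|\mu|<q$ and $|\nu|+|\alpha|\le q+|\beta|$. Summing over $\beta$, we see that the pair $(\mu,\nu)$ contributes at most
\[
\eta\sum_\gamma(2r/r_0)^{|\gamma|}\,\|\ph\|\le2^n\eta\|\ph\| .
\]
There are at most $(\#I_q)^2$ pairs, and the claim follows.

2. The sequence $p_k$ is decreasing, and
\[
p_{q+k}=\Lambda^{-q}\frac{r^k}{k!}\prod_{i=1}^k\min\Bigl(\frac i{r\Lambda},1\Bigr)\ge\Lambda^{-q}e^{-r\Lambda}\frac{r^k}{k!}.
\]

3. By \eqref{eq:top} and the formula for $p_{q+k}$, the selected pairs satisfy
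\[
p_{|\mu|+|\beta|}\le\lambda_{q+|\beta|}^{\,q-|\mu|}\,p_{q+|\beta|}\le|Y_{j+1}|^q\,\frac{r^{|\beta|}}{|\beta|!}. \qedhere
\]
\end{proof}

\subsection{The truncated problem}

Set
\[
\rho(t)=\max_{\mu\in E}\sup_{\Delta_{r_0}}|G_\mu[u]|,\qquad H(t)=\tau^{-C}e^{r\Lambda},
\]
where the constant $C$ is chosen below. By (H$_j$) and \eqref{eq:r}, the function $H^6\rho$ is flat for every choice of $C$. This is where the gain of the previous stage is used.

\begin{lem}\label{lem:trunc}
After shrinking $S$, independently of $d$, there exist $\ph^{(d)}\in X_d$ $(d\ge q)$, holomorphic in $t\in S_d$, such that $T_d(\widetilde G[u+\ph^{(d)}])=0$ and
\begin{align}
|\ph^{(d)}|&\le2H^2\rho&&\text{on }S_d\times\Delta_{r/n},\label{eq:size}\\
|\ph^{(d+1)}-\ph^{(d)}|&\le2^{q+1-d}H^2\rho&&\text{on }S_{d+1}\times\Delta_{r/2n}.\label{eq:diff}
\end{align}
\end{lem}
\begin{proof}
By \eqref{eq:exp}, the equation says that $\ph$ is a fixed point of
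\[
\Phi_d(\ph)=-T_d\bigl(\widetilde G[u]+B\ph+Q(\ph)\bigr).
\]
Expanding $Q_\mu$ in powers of $y$ in the Banach algebra $[\,\cdot\,]$, we get
\[
[Q_\mu(y)-Q_\mu(z)]\le\tau^{-C_1}\max_\nu([y_\nu],[z_\nu])\,\max_\nu[y_\nu-z_\nu]
\]
whenever all $[y_\nu],[z_\nu]\le r_0/2$. By Lemma \ref{lem:est} and \eqref{eq:Y}, we can choose $C$ and shrink $S$ so that the following hold for all $d$, for both pairs of norms, and for $\|\ph\|,\|\psi\|\le H^{-4}$:
\begin{gather*}
H\ge4/r_0,\qquad H^6\rho\le1,\qquad \|\Phi_d(0)\|\le H\rho,\qquad [\ph_\nu]\le H\|\ph\|\quad(\nu\in I_q),\\
\|T_d(Q(\ph)-Q(\psi))\|\le H^3\max(\|\ph\|,\|\psi\|)\,\|\ph-\psi\| .
\end{gather*}
Hence, for either norm, $\Phi_d$ maps the ball of radius $H^{-4}$ into itself with Lipschitz constant $1/2$. The map $\Phi_d$ depends holomorphically on $t$, and the iterates of $0$ converge locally uniformly in $t$. Their limit $\ph^{(d)}$ satisfies $\|\ph^{(d)}\|\le2H\rho$, and \eqref{eq:sup} gives \eqref{eq:size}.

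Let $t\in S_{d+1}$ and $\psi=\Phi_{d+1}(\ph^{(d)})$. Then $\|\psi\|\le2H\rho$. The coefficients of $\psi$ with indices in $E_d$ are those of $\Phi_d(\ph^{(d)})=\ph^{(d)}$, and every $\nu\in E_{d+1}\setminus E_d$ has $|\nu|\ge d+1-q$. Therefore
\[
\|\psi-\ph^{(d)}\|'\le2^{q-d-1}\|\psi\|\le2^{q-d}H\rho .
\]
Since $\Phi_{d+1}$ is a contraction for the primed norm, $\|\ph^{(d+1)}-\ph^{(d)}\|'\le2^{q+1-d}H\rho$. This gives \eqref{eq:diff}.
\end{proof}

So far we have solved only the selected equations. The next lemma shows that all the others follow, so that no compatibility conditions have to be estimated.

\begin{lem}\label{lem:all}
Let $G\in\mathcal G\cap R_k$. Then $\partial^\alpha(G[u+\ph^{(d)}])(t,0)=0$ for $t\in S_d$ and $|\alpha|\le d-k$.
\end{lem}
\begin{proof}
For $\nu\in E_d$ with selected pair $(\mu,\beta)$, set $W_\nu=D^\beta G_\mu\in\pp_d$. By Lemma \ref{lem:trunc} we have $W_\nu[u+\ph^{(d)}](t,0)=0$.

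Consider the matrix $(\partial W_{\nu'}/\partial u_\nu)[u](t,0)$ with $\nu,\nu'\in E_d$. After division of its rows by the monomials $h_{\mu\mu}(0)\ep^{v(a_{\mu\mu})}$, it is the matrix of $1+T_dB$ on $X_d$. By Lemma \ref{lem:est}, the determinant of the latter has modulus at least $(3/4)^{\#E_d}$. So the determinant of our matrix is not flat, and its formal expansion is non-zero.

By S2, we can apply Lemma \ref{lem:lin}.3 to $D^\alpha G\in\pp_d$. We obtain $a\in R_d$ with $a[\hat u](\cdot,0)\ne0$ and
\begin{equation}\label{eq:aG}
a[u+\ph^{(d)}](t,0)\cdot(D^\alpha G)[u+\ph^{(d)}](t,0)=0
\end{equation}
for small $t$. As $\ph^{(d)}$ is flat, the first factor does not vanish identically, by Lemma \ref{lem:BR}. Hence the second factor vanishes on an open set. It is holomorphic on the connected set $S_d$, so it vanishes on all of $S_d$.
\end{proof}

\subsection{End of the proof}

By \eqref{eq:size}, the functions $G[u+\ph^{(d)}]$, $G\in\mathcal G$, are flat on $S_d\times\Delta_{r/2n}$, uniformly in $d$. Lemma \ref{lem:all} and the Schwarz lemma give
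\begin{equation}\label{eq:res}
G[u+\ph^{(d)}]=2^{-d}O(\tau^\infty)\qquad\text{on }S_d\times\Delta_{r/4n},
\end{equation}
again uniformly in $d$.

Suppose $j=J$. Then $S_d=S$, and by \eqref{eq:diff} the $\ph^{(d)}$ converge uniformly to a flat holomorphic function $\ph$. By \eqref{eq:res} we have $G[u+\ph]=0$.

Suppose $j<J$. Set $\varkappa=r/(4K)$ and $y(t)=\varkappa|Y_{j+1}|$, and shrink $S$ so that $y>q+1$. If $|d-y(t)|<1$, then $d\ge q$ and $t\in S_d$. Choose $\vartheta\in C_c^\infty((-1,1))$ real valued with $\sum_{d\in\mathbb Z}\vartheta(\cdot-d)=1$, and set
\[
\widetilde\ph=\sum_d\vartheta(y-d)\,\ph^{(d)} .
\]
At each point at most two consecutive terms are non-zero. By \eqref{eq:diff} and \eqref{eq:Y},
\[
\widetilde\ph-\ph^{(\lfloor y\rfloor)}=2^{-y}O(\tau^\infty),\qquad \db\widetilde\ph=2^{-y}O(\tau^\infty),
\]
where $\db$ is taken in the coordinates $(\log t,x)$. Since $e^{1/2}<2$, the $\db$-closed form $e^{\varkappa Y_{j+1}/2}\,\db\widetilde\ph$ is flat. By Lemma \ref{lem:dbar}, after shrinking it equals $\db g$ with $g$ flat. Then
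\[
\ph=\widetilde\ph-e^{-\varkappa Y_{j+1}/2}g
\]
is holomorphic and flat. By \eqref{eq:Y} we have $\ph-\ph^{(\lfloor y\rfloor)}=e^{-y/4}O(\tau^\infty)$. Cauchy's inequalities in $x$ and \eqref{eq:res} now give $G[u+\ph]=e^{-y/4}O(\tau^\infty)$ on a smaller polydisc. This is (H$_{j+1}$).

This completes the proof of Proposition \ref{prop:step} and of Theorem \ref{teo:main}. \qed

\section{Applications}\label{sec:app}

In this section we give three further results, which come from the same construction.

\subsection{A vanishing theorem for relative $\D$-modules}

Let $\D$ be the sheaf of differential operators in $x$ with coefficients holomorphic in $(\ep,x)$. For $p=(A,\theta,x_0)$ let $\A^{<0}_p$ be the space of germs of flat holomorphic functions on the sets $S\times V$. This is a stalk of the sheaf $\A_\chi^{<0}$ of \cite[\S3.7]{HP}, for the action defined by $A$. We denote by $\A_p$ and $\A_p^{CF}$ the corresponding stalks of the sheaves of multi-asymptotically developable functions and of consistent families. The Borel--Ritt theorem of \cite[\S4.5]{HP} states that the sequence
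\begin{equation}\label{eq:BRseq}
0\to\A_p^{<0}\to\A_p\to\A_p^{CF}\to0
\end{equation}
is exact. Below, $\operatorname{Hom}$ and $\operatorname{Ext}$ are taken between stalks at $(0,x_0)$.

\begin{teo}\label{teo:D}
Let $\M$ be a coherent $\D$-module defined near $(0,x_*)$. There exist a polydisc $U\ni x_*$, a fan and a non-zero $h\in\OO(U)$ such that
\[
\operatorname{Ext}^k_\D(\M,\A_p^{<0})=0\qquad(k\ge1)
\]
for every $p=(A,\theta,x_0)$ with $A$ adapted and $h(x_0)\ne0$.
\end{teo}
\begin{proof}
Near $(0,x_*)$ the module $\M$ has a finite free resolution, obtained by lifting one of the graded module of a good filtration. By dimension shifting it suffices to treat $k=1$ for finitely many modules. We then take a common subdivision of their fans and the product of their functions $h$. So let $\M=\D^m/\mathcal I$, where $\mathcal I$ is generated by finitely many $F_i$ near $\{0\}\times\overline U$. We have to extend a given homomorphism $\phi:\mathcal I\to\A_p^{<0}$ to $\D^m$.

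Let $\OO_0$ be the ring of germs of holomorphic functions along $\{0\}\times\overline U$. Replace $\pp_d$ with the set of operators of order at most $d$ in the $\OO_0[\partial]$-module generated by the $F_i$. Let $L(G)$ be the vector of coefficients of such an operator $G$, and replace $\kappa_d$ with the fraction field of $\OO_0$. Lemma \ref{lem:lin}.1 holds for the resulting spaces $\NN_d$: it is clear over the fraction field of $\OO_0$, and it is preserved by extension of scalars. Hence Proposition \ref{prop:stages} and Subsection \ref{ss:fan} apply. They give a fan and a function $h$ which do not depend on $\phi$.

Set $G[u]=Gu-\phi(G)$. This expression is $\D$-linear in $G$, and $u=0$ satisfies (H$_0$) with $\hat u=0$. The argument of Section \ref{sec:an} now applies with $Q_\mu=0$. The only change is in Lemma \ref{lem:all}. There the $W_\nu$ form a basis of $\NN_d$, so \eqref{eq:aG} follows from Cramer's rule, $a$ being the determinant. We obtain $u\in(\A_p^{<0})^m$ with $F_iu=\phi(F_i)$ for all $i$, which is the required extension.
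\end{proof}

From \eqref{eq:BRseq} we get the following corollary. It covers all consistent families, with one exceptional set for all of them.

\begin{cor}
At the same points $p$, the map $\operatorname{Hom}_\D(\M,\A_p)\to\operatorname{Hom}_\D(\M,\A_p^{CF})$ is surjective, and $\operatorname{Ext}^k_\D(\M,\A_p)\simeq\operatorname{Ext}^k_\D(\M,\A_p^{CF})$ for $k\ge1$.
\end{cor}

\subsection{Gevrey approximation}

Sibuya \cite{Si90} proved the Gevrey character of formal solutions in a parameter for a class of ordinary differential equations. A general system has formal solutions of arbitrary growth, but we have the following result.

\begin{teo}
Let $\ell=1$ and let $\hat u$ be a formal solution of \eqref{eq:sys}. There is a rational number $s>0$ such that every $x_0$ with $h(x_0)\ne0$ has a neighborhood $V$ with the following property. For every $N$ there exist a formal solution $\hat w=\sum_k\ep^kw_k\in\OO(V)[[\ep]]^m$ and a constant $C$ such that
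\[
\hat w\equiv\hat u\pmod{\ep^N},\qquad\sup_V|w_k|\le C^{k+1}k!^{1/s}\quad(k\in\N).
\]
In particular, if $\hat u$ is determined among the formal solutions on $V$ by finitely many of its terms, then it is of Gevrey order $1/s$ on $V$.
\end{teo}
\begin{proof}
Take $t=\ep$, $j=0$ and $s=b_1$. Let $u$ be the truncation of $\hat u$ at a large order $N'$. Then the estimates of Subsection \ref{ss:norm} hold on a punctured disc in place of $S$. The numbers $r_0$, $K$, $r$ and the exponent in $H$ do not depend on $N'$. Here $r\Lambda$ is constant, so $H=O(|\ep|^{-C})$, while $\rho=O(|\ep|^{N'})$. Thus $H^6\rho\le1$ for small $\ep$, and the proofs of Lemmas \ref{lem:est} and \ref{lem:trunc} apply. They give functions $\ph^{(d)}$, holomorphic for
\[
0<|\ep|<\min\bigl(\delta,(r/(2Kd))^{1/s}\bigr).
\]
These are $O(|\ep|^N)$ if $N'$ is large, so they extend holomorphically to $\ep=0$.

Lemma \ref{lem:all} remains true. To see this, take $u^*\sim\hat u$ on a sector, and apply Lemma \ref{lem:trunc} to the family $u+z(u^*-u)$, $|z|<2$. The fixed point depends holomorphically on $(\ep,z)$, and \eqref{eq:aG} holds for small $\ep$. Its first factor does not vanish identically, because it does not for $z=1$. So the second factor vanishes identically. We set $z=0$ and continue analytically in $\ep$.

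By \eqref{eq:diff} and Cauchy's inequalities, the coefficient of $\ep^k$ in $\ph^{(d+1)}-\ph^{(d)}$ is at most $C^{k+1}2^{-d}d^{k/s}$ on $V=\Delta_{r/2n}$. Since $\sum_d2^{-d}d^{k/s}\le C^{k+1}k!^{1/s}$, the series $u+\ph^{(d)}$ converge coefficientwise to a series $\hat w$ with the required bounds. By Lemma \ref{lem:all}, every coefficient of $F_i[\hat w]$ vanishes to infinite order at $x_0$. Hence $F_i[\hat w]=0$.
\end{proof}

\subsection{Smooth families of real solutions}

\begin{teo}
Let $\ell=1$, let $U$ have a real center, and assume that the system and its formal solution $\hat u$ are real. Then, near every point of $U\cap\R^n$ outside a proper analytic subset, $\hat u$ is the Taylor series at $\ep=0$ of a $C^\infty$ family of real analytic solutions $u(\ep,\cdot)$, $-\delta<\ep<\delta$.
\end{teo}
\begin{proof}
Complex conjugation preserves $\pp_d$. For real series $a'$ and $a''$ we have $v(a'+\sqrt{-1}a'')=\min(v(a'),v(a''))$. So the real or the imaginary part of $G_\mu$ has the same leading index as $G_\mu$, and we can take all the $G_\mu$ real. For $\theta=0$ and $\theta=\pi$, the sum in Lemma \ref{lem:BR}, the maps $\Phi_d$ and the function $\widetilde\ph$ then commute with conjugation. The function $g$ can be replaced with its symmetrization. We obtain real solutions for $\ep>0$ and for $\ep<0$. By Cauchy's formula in $\ep$, both are smooth up to $\ep=0$ with Taylor series $\hat u$, so they glue.
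\end{proof}

\section{Examples}\label{sec:ex}

In this section we illustrate the construction, and we show that the two restrictions in Theorem \ref{teo:main} are necessary.

\begin{es}\rm
Let $\ell=1$ and $n=2$, and consider
\[
u+\ep\,\partial_1u+\ep^3\partial_2^2u=f(x).
\]
Assume that the ideals $\pp_d$ are generated by the derivatives of this equation. Its three terms have weights $0$, $\sigma-1$ and $2\sigma-3$. There are three stages, with leading derivatives $u$, $\partial_1u$ and $\partial_2^2u$, and we have $b_1=1$, $b_2=2$. The error is successively flat, $O(e^{-c/|\ep|})$, $O(e^{-c/|\ep|^2})$ and zero.
\end{es}

\begin{es}\rm
Let $e^{\psi}\hat a$ be a formal WKB solution of a linear analytic system, where $\psi$ is a polynomial in $\ep^{-1}$ with coefficients holomorphic in $x$. After conjugation by $e^\psi$ and multiplication by a power of $\ep$, the series $\hat a$ solves a system of the form \eqref{eq:sys}. Hence, near a generic point, there are exact solutions $e^\psi a$ with $a\sim\hat a$, whatever the multiplicities of the characteristics.
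\end{es}

\begin{es}\label{es:euler}\rm
The hypersurface cannot be removed. The equation
\[
\ep x^2u'-u+x=0
\]
has the formal solution $\sum_kk!\,\ep^kx^{k+1}$, whose coefficients are entire. For a fixed $\ep\ne0$ this series is the only power series solution in $x$, and it diverges. So there is no holomorphic solution near $x=0$.
\end{es}

\begin{es}\rm
The fan cannot be removed. Let $\ell=3$ and $n=1$, and set $a=\Pi\ep_3$. For each of the four functions $p=\Pi\,(x\ep_3\pm\ep_1\pm\ep_2)$ introduce an unknown $u_p$ and the equation
\[
p^2u_p'-u_p+p=0 .
\]
This system has the formal solution $\hat u_p=\sum_kk!\,a^kp^{k+1}$. Taking $p$ as a coordinate, we see from Example \ref{es:euler} that there is no holomorphic solution near a point where $a\ne0$ and some $p$ vanishes.

Every product of a polysector and a disc $V$ contains such a point. Indeed, choose unit complex numbers $\zeta_1,\zeta_2,\zeta_3$ with arguments in the three sectors, with $\zeta_1$ and $\zeta_2$ independent over $\R$. Choose $x\in V$ such that $x\zeta_3=c_1\zeta_1+c_2\zeta_2$ with $c_1,c_2$ real and non-zero. Then one of the functions $p$ vanishes at $\ep=s(|c_1|\zeta_1,|c_2|\zeta_2,\zeta_3)$ for all $s>0$. Thus the conclusion of Theorem \ref{teo:main} fails for the identity matrix at every point and in every direction.
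\end{es}

\appendix
\section{Appendix}

Here we prove the Dolbeault lemma for flat functions in the form used above. It is a version, with sup-norms only, of the vanishing theorems in \cite{Ma84} and \cite[\S4.5]{HP}.

\begin{lem}\label{lem:dbar}
Let $f$ be a smooth $\db$-closed $(0,1)$-form on $S\times V$ whose coefficients, in the coordinates $(\log t,x)$, are flat. After shrinking, $f=\db g$ for a smooth flat function $g$.
\end{lem}
\begin{proof}
In the coordinates $z_j=-\log t_j+\sqrt{-1}\theta_j$ the domain is convex. Set $\zeta=\sum_jz_j$ and $\xi=\operatorname{Re}\zeta=-\log\tau$. Choose $\xi_N>0$ $(N\ge1)$ with $\xi_{N+1}\ge\xi_N+2$ and $|f|\le e^{-N\xi}$ for $\xi\ge\xi_N$. Let $\psi$ be a smooth function with $\psi(0)=\psi'(0)=0$ and $0\le\psi''\le1$, whose second derivative is supported in the intervals $[\xi_N,\xi_N+2]$ and has integral $1$ on each of them. Then $\psi(\xi)/\xi\to\infty$ and $|f|\le Ce^{-\psi(\xi)}$. The function
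\[
\Psi=-2\psi(\xi)+\xi+(\operatorname{Im}\zeta)^2
\]
is plurisubharmonic, and $\int|f|^2e^{-\Psi}<\infty$. By H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} there is $g$ with $\db g=f$ and
\[
\int|g|^2e^{-\Psi}(1+|z|^2+|x|^2)^{-2}<\infty .
\]
The function $g$ is smooth because $f$ is. After shrinking, each point is the center of a ball $\mathcal B$ of fixed radius contained in the original domain, and $\|g\|_{L^2(\mathcal B)}$ is a flat function of the center. The interior estimate for $\db$ bounds $|g|$ at the center by $C(\|g\|_{L^2(\mathcal B)}+\sup_{\mathcal B}|f|)$. Hence $g$ is flat.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\bibitem{ACG} A. Assi, F. J. Castro-Jim\'enez, M. Granger, The Gr\"obner fan of an $A_n$-module, J. Pure Appl. Algebra 150 (2000), 27--39.
\bibitem{CRSS} M. Canalis-Durand, J.-P. Ramis, R. Sch\"afke, Y. Sibuya, Gevrey solutions of singularly perturbed differential equations, J. Reine Angew. Math. 518 (2000), 95--129.
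\bibitem{CM} A. J. Chan, D. Maclagan, Gr\"obner bases over fields with valuations, Math. Comp. 88 (2019), 467--483.
\bibitem{Fr} J. Frisch, Points de platitude d'un morphisme d'espaces analytiques complexes, Invent. Math. 4 (1967), 118--138.
\bibitem{HP13} N. Honda, L. Prelli, Multi-specialization and multi-asymptotic expansions, Adv. Math. 232 (2013), 432--498.
\bibitem{HP} N. Honda, L. Prelli, Generalization of multi-specializations and multi-asymptotics, arXiv:1507.04572.
\bibitem{Ho} L. H\"ormander, An introduction to complex analysis in several variables, 3rd ed., North-Holland, 1990.
\bibitem{KM} M. Ksi\k{a}\.zkiewicz, S. Michalik, Summability of formal solutions of some singular perturbations problems in differential and moment differential equations, arXiv:2607.01532.
\bibitem{LM} A. Lastra, S. Malek, Multi-level Gevrey solutions of singularly perturbed linear partial differential equations, arXiv:1407.2008.
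\bibitem{Ma84} H. Majima, Asymptotic analysis for integrable connections with irregular singular points, Lecture Notes in Math. 1075, Springer, 1984.
\bibitem{Mal} B. Malgrange, Syst\`emes diff\'erentiels involutifs, Panoramas et Synth\`eses 19, Soc. Math. France, 2005.
\bibitem{Mat} H. Matsumura, Commutative ring theory, Cambridge University Press, 1986.
\bibitem{Ou} S. \=Ouchi, Genuine solutions and formal solutions with Gevrey type estimates of nonlinear partial differential equations, J. Math. Sci. Univ. Tokyo 2 (1995), 375--417.
\bibitem{RS} J.-P. Ramis, Y. Sibuya, Hukuhara domains and fundamental existence and uniqueness theorems for asymptotic solutions of Gevrey type, Asymptotic Anal. 2 (1989), 39--94.
\bibitem{Ri} C. Riquier, Les syst\`emes d'\'equations aux d\'eriv\'ees partielles, Gauthier-Villars, 1910.
\bibitem{Sa} C. Sabbah, \'Equations diff\'erentielles \`a points singuliers irr\'eguliers et ph\'enom\`ene de Stokes en dimension 2, Ast\'erisque 263, 2000.
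\bibitem{Si58} Y. Sibuya, Sur r\'eduction analytique d'un syst\`eme d'\'equations diff\'erentielles ordinaires lin\'eaires contenant un param\`etre, J. Fac. Sci. Univ. Tokyo Sect. I 7 (1958), 527--540.
\bibitem{Si90} Y. Sibuya, Gevrey property of formal solutions in a parameter, in: Asymptotic and computational analysis, Dekker, 1990, 393--401.
\bibitem{Sik} A. S. Sikora, Topology on the spaces of orderings of groups, Bull. London Math. Soc. 36 (2004), 519--526.
\bibitem{Wa} W. Wasow, Asymptotic expansions for ordinary differential equations, Interscience, 1965.
\end{thebibliography}

\end{document}
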